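# A short proof of the lozenge waterfall theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knizel and Petrov proved that, for fixed $q$, the nonintersecting paths of a $q$-Racah random lozenge tiling of a large hexagon condense into a solid band, the waterfall. We give an elementary proof starting from the definition of the measure. It consists of a Vandermonde formula for the holes on a slice, one inequality for exchanging a particle with a hole, and the pigeonhole principle. The resulting bound holds on every slice of every finite hexagon, with a constant depending only on $q$. Its rate inside the waterfall is sharp.

## 1. The theorem and what is new

### The model

Fix integers $N\ge1$ and $T>S>0$, and parameters $0<q<1$ and $\kappa\in\mathbf i\mathbb R\setminus\{0\}$. A lozenge tiling of the hexagon with sides $N$, $T-S$, $S$ is the same as a family of $N$ nonintersecting paths with steps $(t,x)\to(t+1,x)$ or $(t+1,x+1)$. The paths run from $X(0)=\{0,\dots,N-1\}$ to $X(T)=\{S,\dots,S+N-1\}$. Their positions $X(t)$ at time $t$ lie in the slice

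$$I_t=\{x\in\mathbb Z:\ \max(0,t+S-T)\le x\le \min(t,S)+N-1\}.$$

The sites of $X(t)$ are *particles* and the other sites of $I_t$ are *holes*. The holes are the horizontal lozenges. The steps of the paths are the square and vertical lozenges.

The imaginary $q$-Racah measure of Borodin, Gorin and Rains [BGR] gives a hole at $(t,x)$ the weight $\kappa q^j-(\kappa q^j)^{-1}$, where $j=x-(S+t-1)/2$. Write $\kappa=\pm\mathbf i q^\theta$ with $\theta\in\mathbb R$. All tilings have the same number of holes, so

$$\mathbb P(\text{tiling})\ \propto\prod_{\text{holes }(t,x)}w(x-c_t),\qquad w(u)=q^{-u}+q^{u},\qquad c_t=\frac{S+t-1}{2}-\theta. \tag{1}$$

Let $K_t$ be the fixed-slice correlation kernel of [BGR]. It is a real orthogonal projection on $\ell^2(I_t)$, and $K_t(x,x)=\mathbb P(x\in X(t))$. We use these two facts only at the very end, to express our estimate in terms of $K_t$.

### The waterfall theorem

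Keep $q$ and $\kappa$ fixed. Let $T=\lfloor L\mathsf T\rfloor$, $S=\lfloor L\mathsf S\rfloor$, $N=\lfloor L\mathsf N\rfloor$, where $\mathsf T>\mathsf S>0$, $\mathsf N>0$ and $L\to\infty$. Define

$$\mathsf b(\mathsf t)=\text{the point of }\big[\max(0,\mathsf t+\mathsf S-\mathsf T),\ \min(\mathsf t,\mathsf S)\big]\text{ nearest to }\tfrac12(\mathsf S+\mathsf t-\mathsf N).$$

In the open rescaled hexagon, consider the band and the two regions beside it:

$$\mathcal P=\{\mathsf b(\mathsf t)<\mathsf x<\mathsf b(\mathsf t)+\mathsf N\},\qquad \mathcal W^-=\{\mathsf x<\mathsf b(\mathsf t)\},\qquad \mathcal W^+=\{\mathsf x>\mathsf b(\mathsf t)+\mathsf N\}.$$

These are the regions of [KP, Definition 3.3], with $\mathcal P$ taken open. The *waterfall region* $\mathcal W$ is the part of $\mathcal P$ where

$$|\mathsf N-\mathsf S|<\mathsf t<\min(\mathsf N+\mathsf S,\ 2\mathsf T-\mathsf N-\mathsf S).$$

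There $\mathsf b(\mathsf t)=\frac12(\mathsf S+\mathsf t-\mathsf N)$.

**Theorem 1** (the waterfall theorem, [KP, Theorem 1.4]).

**(a)** For all fixed $m,n\in\mathbb Z$,

$$\lim_{L\to\infty}K_{\lfloor L\mathsf t\rfloor}\big(\lfloor L\mathsf x\rfloor+m,\ \lfloor L\mathsf x\rfloor+n\big)=\begin{cases}\mathbf 1_{m=n},&(\mathsf t,\mathsf x)\in\mathcal P\ \ (\text{in particular, in }\mathcal W),\\ 0,&(\mathsf t,\mathsf x)\in\mathcal W^+\cup\mathcal W^-.\end{cases}$$

**(b)** Fix $\varepsilon>0$. With probability $1-O(Lq^{\varepsilon L})$, the following hold simultaneously for all $0\le t\le T$ and $x\in I_t$:

- if $x/L-\mathsf b(t/L)\in[\varepsilon,\ \mathsf N-\varepsilon]$, then $(t,x)$ is a particle;
- if $x/L-\mathsf b(t/L)\notin(-\varepsilon,\ \mathsf N+\varepsilon)$, then $(t,x)$ is a hole.

The introduction of [KP] says "otherwise" and "outside $\mathcal W$". The precise statements that it summarizes are Proposition 4.8, Theorem 5.11 and Corollary 5.12. There, as here, "outside" means $\mathcal W^+\cup\mathcal W^-$ and the exponential bound has a margin $\varepsilon$. Both conventions are necessary. The limit on $\mathcal P\setminus\mathcal W$ is the identity, not zero. At an edge between $\mathcal P$ and $\mathcal W^\pm$, Theorem 2 below shows that the density passes from nearly $1$ to nearly $0$ within a bounded number of sites.

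### Previous work

The waterfall was first seen in simulations in [BGR]. The only proof of the theorem that I know is that of Knizel and Petrov [KP]. The later fixed-$q$ work of Nikitin [Ni] concerns the edge of a different ensemble, the $q$-Krawtchouk ensemble.

The proof in [KP] starts from the $q$-Racah orthogonal polynomial ensemble and has two parts.

1. Section 4 treats $\mathcal W^\pm$ and the center line of $\mathcal W$. It computes limits of the $q$-Racah difference operator in seven regimes, diagonalizes a limit operator, and applies strong resolvent convergence.
2. Section 5 treats all of $\mathcal W$ by moving one particle. In nine lemmas, it extracts the leading power of $q$ from a ratio of probabilities, minimizes it over the other $N-1$ particles, and estimates the resulting piecewise linear functions.

For the band on slices that miss $\mathcal W$, [KP] indicates analogous estimates without formulating them.

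### What is new

We replace both parts by a short proof of one non-asymptotic bound. Let $B_t$ consist of the $N$ sites of $I_t$ nearest to $c_t$, with a tie broken arbitrarily. It is an interval of integers. For $x\in I_t$, let $d(x)$ be the distance from $x$ to the nearer endpoint of $B_t$. Write $\triangle$ for symmetric difference.

**Theorem 2.** There is a constant $C$, depending only on $q$, such that for all $N,T,S,\kappa,t$ and all $x\in I_t$,

$$\mathbb P\big(x\in X(t)\,\triangle\,B_t\big)\le C\,q^{d(x)}.$$

The idea of moving one particle comes from [KP]. The new step is to write the effect of the move as a product over the *holes* instead of the particles. When a particle moves toward $c_t$, every hole contributes an exponent of the same sign. So there is no cancellation to control, no minimization, and no case distinction on the shape of the hexagon.

Sections 2–4 contain the complete proof. Section 5, which is not needed for Theorems 1 and 2, shows that the rate is sharp inside the waterfall and improves to $q^{d(x)^2}$ outside the band.

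## 2. The law of a slice in terms of holes

Until further notice, **positions at time $t$ are measured from $c_t$**. The paths then make steps $\pm\frac12$, and a hole at $u$ has weight $w(u)$ at every time. The positions at time $t$ that can be reached from the left side and from the right side are, respectively,

$$A_t=\{0,\dots,N+t-1\}-c_t,\qquad A'_t=\{t+S-T,\dots,S+N-1\}-c_t.$$

The slice is $A_t\cap A'_t$. Define the increasing function $\mu(u)=q^{-u}-q^u$. For a finite set $Y=\{y_1<y_2<\cdots\}$, put

$$V(Y)=\prod_{i<j}\big(\mu(y_j)-\mu(y_i)\big).$$

**Lemma 3.** For $N$-element subsets $X$ of $I=A_t\cap A'_t$,

$$p(X):=\mathbb P(X(t)=X)\ \propto\ V(A_t\setminus X)\;V(A'_t\setminus X)\prod_{y\in I\setminus X}w(y).$$

This is equivalent to [BGR, Propositions 3.1–3.3], where the weights are computed through holes and then rewritten in terms of particles. For such particle–hole rewritings in general, see [B]. We include a direct proof, which adapts the classical count of Gelfand–Tsetlin patterns (cf. [CLP]).

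*Proof.* For an $N$-element set $X\subset A_t$, let

$$F_t(X)=\sum\ \prod_{s<t}\ \prod_{u\in A_s\setminus X(s)}w(u),$$

where the sum is over nonintersecting path families from $X(0)$ to $X(t)=X$. We show by induction on $t$ that $F_t(X)\propto V(A_t\setminus X)$, with a positive constant independent of $X$. The case $t=0$ is trivial.

Write $A_t\setminus X=Y=\{y_1<\dots<y_t\}$ and $A_{t-1}\setminus X(t-1)=Z=\{z_1<\dots<z_{t-1}\}$. On the real line the points of $A_t$ and $A_{t-1}$ alternate, beginning and ending with $A_t$. A step of the paths matches each particle at time $t-1$ with an adjacent particle at time $t$. Such a matching exists exactly when every maximal run of particles in this alternating sequence has even length, and it is then unique. This condition is equivalent to

$$y_1<z_1<y_2<\dots<z_{t-1}<y_t,$$

which we write as $Z\prec Y$. So the induction step is the identity

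$$\sum_{Z\prec Y}V(Z)\prod_{z\in Z}w(z)\ \propto\ V(Y). \tag{2}$$

To prove it, note that $w^2=\mu^2+4$ and $\mu(u\pm\frac12)=\alpha\mu(u)\pm\beta w(u)$, where $\alpha=\frac12w(\frac12)>0$ and $\beta=\frac12\mu(\frac12)>0$. By the binomial theorem, for $k\ge1$,

$$\mu(u+\tfrac12)^k-\mu(u-\tfrac12)^k=w(u)\,P_k(\mu(u)),$$

where $P_k$ is a polynomial of degree $k-1$ with positive leading coefficient. Subtract consecutive rows in the Vandermonde determinant $V(Y)$, write each entry as a telescoping sum, and expand by linearity in the rows:

$$V(Y)=\det\big[\mu(y_{i+1})^k-\mu(y_i)^k\big]_{i,k=1}^{t-1}=\sum_{Z\prec Y}\det\big[P_k(\mu(z_i))\big]_{i,k=1}^{t-1}\ \prod_{z\in Z}w(z).$$

The last determinant is $V(Z)$ times the product of the leading coefficients. This proves (2).

By time reversal, the corresponding sum to the right of the slice is proportional to $V(A'_t\setminus X)$. When $X\subset I$, the paths in both sums stay in the hexagon, so the points of $A_s$ or $A'_s$ outside it contribute a constant factor. Multiplying the two sums by the weight of the holes on the slice gives the lemma. ∎

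## 3. Exchanging a particle and a hole

Fix $t$, write $I=A_t\cap A'_t$ as above, and put

$$C_0=2\prod_{k\ge0}\Big(\frac{1+q^k}{1-q^{k+1}}\Big)^4<\infty.$$

**Lemma 4.** If $x,y\in I$ and $|x|\ge|y|$, then

$$\mathbb P\big(x\in X(t),\ y\notin X(t)\big)\le C_0\,q^{|x|-|y|}.$$

*Proof.* Take any configuration $X$, any particle $x\in X$ and any hole $y\in I\setminus X$. Let $X^*$ be obtained by moving the particle from $x$ to $y$. By Lemma 3,

$$\frac{p(X)}{p(X^*)}=\frac{w(y)}{w(x)}\prod_z\frac{|\mu(y)-\mu(z)|}{|\mu(x)-\mu(z)|}.$$

Here $z$ runs through $A_t\setminus(X\cup\{y\})$ and then through $A'_t\setminus(X\cup\{y\})$, so a point of both sets is counted twice.

Clearly $w(y)/w(x)\le2q^{|x|-|y|}$. The factorization $\mu(u)-\mu(z)=\mu(\frac{u-z}2)\,w(\frac{u+z}2)$ gives

$$|\mu(u)-\mu(z)|=q^{-\max(|u|,|z|)}\,\big(1-q^{|u-z|}\big)\big(1+q^{|u+z|}\big).$$

Hence

$$\frac{|\mu(y)-\mu(z)|}{|\mu(x)-\mu(z)|}\le q^{\max(|x|,|z|)-\max(|y|,|z|)}\ \frac{1+q^{|y+z|}}{1-q^{|x-z|}}.$$

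Within each of the two sets, the numbers $x-z$ are distinct nonzero integers, and the numbers $y+z$ are distinct points of a translate of $\mathbb Z$. So, over each set,

$$\prod_z\big(1-q^{|x-z|}\big)\ge\prod_{k\ge1}(1-q^k)^2,\qquad \prod_z\big(1+q^{|y+z|}\big)\le\prod_{k\ge0}(1+q^k)^2.$$

Altogether,

$$p(X)\le C_0\,q^{E}\,p(X^*),\qquad E=|x|-|y|+\sum_z\Big(\max(|x|,|z|)-\max(|y|,|z|)\Big). \tag{3}$$

If $|x|\ge|y|$, **every term of the sum is nonnegative**, so $E\ge|x|-|y|$. Sum (3) over all $X$ with $x\in X$ and $y\notin X$. The map $X\mapsto X^*$ is injective, so the numbers $p(X^*)$ add up to at most $1$. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* In centered coordinates, $B_t$ becomes a set $B$ of $N$ sites of $I$ nearest to $0$. Put $r=\max_{y\in B}|y|$. Then $|y|\le r\le|x|$ for all $y\in B$ and $x\in I\setminus B$.

Both $X(t)$ and $B$ have $N$ elements. So there is a hole in $B$ if and only if there is a particle outside $B$. Apply a union bound and Lemma 4, and sum a geometric series on each side of $0$. For $y\in B$ and for $x\in I\setminus B$, respectively, this gives

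$$\mathbb P(y\notin X(t))\le\sum_{x\in I\setminus B}C_0\,q^{|x|-|y|}\le\frac{2C_0}{1-q}\,q^{r-|y|},$$

$$\mathbb P(x\in X(t))\le\sum_{y\in B}C_0\,q^{|x|-|y|}\le\frac{2C_0}{1-q}\,q^{|x|-r}.$$

It remains to compare the exponents with $d$. From $y\in B$ we can take $d(y)$ unit steps away from $0$ and stay in $B$, so $r-|y|\ge d(y)$. By the choice of $B$, the sites of $I$ above $B$ are positive and those below $B$ are negative. Thus the neighbor of $B$ on the side of $x$ has absolute value $|x|-d(x)+1$, and so $|x|-r\ge d(x)-1$. The theorem follows with $C=2C_0/(q(1-q))$. ∎

*Proof of Theorem 1.* Return to the original coordinates. The interval $B_t$ is centered within $\frac12$ of $c_t$ if such an interval fits in $I_t$. Otherwise it is pushed against the nearer end of $I_t$. So, uniformly in $t$, its endpoints are

$$L\,\mathsf b(t/L)+O(1)\qquad\text{and}\qquad L\,\mathsf b(t/L)+L\mathsf N+O(1). \tag{4}$$

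(b) For large $L$, a site violating either assertion belongs to $X(t)\triangle B_t$ and has $d(x)\ge\varepsilon L-O(1)$. There are $T+1$ slices, and each has at most four sites with a given value of $d$. By Theorem 2, the probability of a violation is $O(Lq^{\varepsilon L})$.

(a) Both $K_t$ and $\mathrm{Id}-K_t$ are real orthogonal projections. In each of them, the sum of the squares of a row equals the diagonal entry of that row. Use $K_t$ if $x\notin B_t$ and $\mathrm{Id}-K_t$ if $x\in B_t$:

$$\sum_{y\in I_t}\big(K_t(x,y)-\mathbf 1_{x=y}\mathbf 1_{x\in B_t}\big)^2=\mathbb P\big(x\in X(t)\triangle B_t\big)\le Cq^{d(x)}.$$

Take $t=\lfloor L\mathsf t\rfloor$ and $x=\lfloor L\mathsf x\rfloor+m$ with $L$ large. By (4) and the continuity of $\mathsf b$, we have $x\in B_t$ if $(\mathsf t,\mathsf x)\in\mathcal P$, and $x\in I_t\setminus B_t$ if $(\mathsf t,\mathsf x)\in\mathcal W^\pm$. In both cases $d(x)$ grows linearly in $L$. This proves (a), with exponentially fast convergence. ∎

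## 5. Two complements

Inequality (3) also gives the following bounds. The first is a uniform counterpart of the estimate of order $L^2$ in [KP, Lemma 5.9]. The hypothesis of the second holds on every macroscopic slice through $\mathcal W$ once $L$ is large.

**Proposition 5.**

**(i)** For $x\in I_t\setminus B_t$, we have $\mathbb P(x\in X(t))\le Cq^{d(x)^2}$.

**(ii)** Suppose that both neighbors of the interval $B_t$ lie in $I_t$. Then $\mathbb P(y\notin X(t))\ge c\,q^{d(y)}$ for all $y\in B_t$, where $c>0$ depends only on $q$.

*Proof.* We use centered coordinates, with $B$ and $r$ as in Section 4.

(i) Let $d=d(x)$, and suppose that $x\in X$ and $y\in B\setminus X$. For $1\le j<d$, let $B^{(j)}$ be $B$ together with the next $j$ sites in the direction of $x$. This set has $N+j$ sites and at most $N-1$ particles, so it contains at least $j$ holes other than $y$. We can therefore choose distinct holes $z_j\in B^{(j)}\setminus\{y\}$ for $j=1,\dots,d-1$.

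All sites of $B^{(j)}$ have absolute value at most $|x|-(d-j)$, and each $z_j$ occurs twice in the sum in (3). Hence

$$E\ge|x|-|y|+2\sum_{j=1}^{d-1}(d-j)=|x|-|y|+d(d-1).$$

The bound on $\mathbb P(x\in X(t))$ in Section 4 thus gains a factor $q^{d(d-1)}$.

(ii) Any configuration $X$ is turned into $B$ by moving the particles of $X\setminus B$ to the holes of $B\setminus X$, one at a time. By (3) and $C_0\ge1$,

$$p(X)\le p(B)\prod_{u\in X\triangle B}C_0\,q^{||u|-r|}.$$

Summing over $X$ gives

$$1\le p(B)\prod_{u\in I}\big(1+C_0\,q^{||u|-r|}\big)\le p(B)\prod_{k\ge0}(1+C_0q^k)^4.$$

So $p(B)$ is bounded below by a positive constant depending only on $q$.

Now let $x$ be a neighbor of $B$ with the smaller absolute value. The upper neighbor is positive and the lower one is negative, so every lattice point $z\notin B$ satisfies $|z|\ge|x|\ge|y|$. Also $|x|\le|y|+d(y)+1$. Apply (3) to the configuration $B$, moving the particle at $y$ to $x$. The sum over $z$ vanishes, so the exponent is $|y|-|x|$. Therefore

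$$\mathbb P(y\notin X(t))\ge p\big((B\setminus\{y\})\cup\{x\}\big)\ge C_0^{-1}q^{|x|-|y|}\,p(B)\ge C_0^{-1}q^{d(y)+1}\,p(B).\qquad∎$$
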